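\documentclass[11pt,tightenlines,eqsecnum,aps,amsmath,amssymb,nofootinbib,prd,notitlepage]{revtex4}
\def\f{\frac}
\def\rhosup{\rho_{\rm sup}}
\def\rhob{\rho_{\rm B}}
\def\rmd{{\rm d}}
\def\eps{\varepsilon}
\def\beps{\bar\varepsilon}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Sharp effective description of the mean value and dressed metrics\\ of loop quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized effective equations of Ashtekar and Gupt govern the mean volume of widely spread states in soluble loop quantum cosmology. Cosmological perturbations, however, propagate on the dressed metric, which is built from the $4/3$ power of the volume. We derive a two-sided Raychaudhuri inequality for the metric defined by any power $1\le s\le2$. At $s=1$ it reduces to the generalized effective equations, and for $s>1$ it is optimal. It is exact when the Hamiltonian is taken without an absolute value. For positive frequency states, whose volume moments call for a cutoff, it holds with an error that we bound in terms of the initial data. Up to this error, and however widely the state is spread, the dressed metric bounces at most once, its curvature stays in the range found for sharply peaked states, and its scale factor is within a factor $2^{1/12}$ of a solution of the generalized effective equations.
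\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

In loop quantum cosmology (LQC), the area gap of quantum geometry puts an upper bound $\rhosup$ on the matter density and the big bang gives way to a bounce \cite{aps,acs}. (A recent review is \cite{aeo}.) We will work with the model in which this is best understood: the spatially flat, homogeneous and isotropic universe with a massless scalar field, in its soluble form \cite{acs}.

Most applications replace the wave function by a smooth metric extracted from it. For sharply peaked states this metric obeys the standard effective equations (EEs) \cite{vt}, which fail for widely spread states \cite{dgms}. Ashtekar and Gupt \cite{ag} showed that the metric built from the expectation value of the volume obeys instead \emph{generalized} effective equations (GEEs), in which a state dependent bounce density $\rhob$ takes the place of $\rhosup$. Closely related equations had been found by Bojowald in a model with a linear Hamiltonian \cite{mb}. This description leaves two gaps.

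First, cosmological perturbations propagate on the \emph{dressed} metric \cite{akl}, which is built from $\hat V^{4/3}$. The algebra that makes the model soluble does not close on fractional powers of the volume. The dressed metric was therefore studied numerically, for Gaussian states in \cite{ag}, and for Gaussian and multi-peaked states with relative dispersions of up to $168\%$ in \cite{aag}. In the latter examples, large fluctuations lowered the curvature at the bounce and added no new feature to the power spectrum. Inequalities valid for general states are known for the asymptotic dispersions \cite{kp}, but we know of none for the dynamics of the dressed metric.

Second, the expectation values themselves are problematic. Kami\'nski \cite{wk} found that no non-zero positive frequency state has a finite mean volume at two different times (see also \cite{mv}). He traced this to a small tail produced by the absolute value in the Hamiltonian, and recommended using bounded observables. In \cite{kkl} the argument was extended to the dressed metric, and a smooth volume cutoff was proposed for semiclassical states. The applicability of the argument to sectors with a non-degenerate spectrum has been disputed \cite{ben}, but finiteness was not established there either. We will use bounded observables for positive frequency states, so that nothing below depends on this dispute.

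Our aim is to close both gaps. For each $1\le s\le2$ we consider the metric whose volume is the power mean $\ev{\hat V^s}^{1/s}$, suitably cut off. The mean value metric corresponds to $s=1$ and the dressed metric to $s=4/3$. We will show that, up to a controlled error, the Hubble rate $H$ and the density $\rho$ of this metric satisfy
\be \label{intro}
0\;\le\;\dot H+6H^2-8\pi G\rho\;\le\;(s-1)\Big[8\pi G\rho\Big(1-\f{\rho}{\rhosup}\Big)-3H^2\Big].
\ee
The GEEs say that the middle expression vanishes. The standard effective Friedmann equation says that the square bracket vanishes. Thus \emph{the GEEs fail by at most $s-1$ times the amount by which the standard Friedmann equation fails.} No assumption is made on the shape of the state, and neither bound can be improved.

Section \ref{s2} recalls the model and the two metrics. In section \ref{s3} we state (\ref{intro}) precisely and derive it. In section \ref{s4} we estimate the error, integrate the inequality, show that it is optimal and apply it to the dressed metric. Section \ref{s5} discusses the scope of the results. The longer calculations are collected in Appendix A.

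\section{Preliminaries}
\label{s2}

We first put the soluble model in a form adapted to powers of the volume. We then recall the effective descriptions that are to be extended.

\subsection{The soluble model in the volume representation}
\label{s2.1}

As in \cite{ag}, set $\alpha=\sqrt{12\pi G}$ and $\ell_o^2=\Delta_o^3\ell_{\rm Pl}^2/48\pi^2$, where $\Delta_o$ is the area gap. The volume of the fiducial cell takes the values $V_*n$, with $V_*=4\pi G\hbar\ell_o$ and $n=2,4,6,\dots$, and
\be
\rhosup=\f{3}{8\pi G\ell_o^2}=\f{\hbar^2\alpha^2}{2V_*^2}\,.
\ee
Physical states have the norm $\|\Psi\|^2=\sum_n|\Psi_n|^2$ and are the positive frequency solutions of the constraint \cite{acs,aag}
\be \label{hc}
\partial_\phi^2\Psi_n=\f{\alpha^2}{4}\Big[(n+1)\sqrt{n(n+2)}\,\Psi_{n+2}-2n^2\Psi_n+(n-1)\sqrt{n(n-2)}\,\Psi_{n-2}\Big].
\ee
It is useful to allow all integers $n\ge1$ and to define $N|n\rangle=n|n\rangle$ and
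\begin{align}
X|n\rangle&=\tfrac12\sqrt{n(n+1)}\,|n+1\rangle+\tfrac12\sqrt{n(n-1)}\,|n-1\rangle,\nonumber\\
iK|n\rangle&=\tfrac12\sqrt{n(n+1)}\,|n+1\rangle-\tfrac12\sqrt{n(n-1)}\,|n-1\rangle .
\end{align}
Then $[N,iK]=X$, $[X,iK]=N$ and $X^2+K^2=N^2$. Also $|\ev X|\le\ev N$ and $|\ev K|\le\ev N$. These operators generate the unitary representation of ${\rm SU}(1,1)$ with lowest weight one \cite{barg}; the role of this group in LQC was brought out in \cite{mb,lmb}. They are essentially self-adjoint on finite sequences, $e^{iyK}$ preserves the domain $D(N)$, and on that domain
\be \label{boost}
e^{-iyK}Ne^{iyK}=e^{y}A+e^{-y}B,\qquad A=\f{N+X}{2}\ge0,\quad B=\f{N-X}{2}\ge0 .
\ee
The right side of (\ref{hc}) is $-\alpha^2K^2\Psi$. Physical states are therefore the vectors fixed by $P=(-1)^N$, with
\be
\hat V=V_*N,\qquad \hat p_\phi=\hbar\alpha|K|,\qquad \Psi(y)=e^{iy|K|}\Psi,\qquad y=\alpha(\phi-\phi_o).
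\ee
All states will be normalized. By the \emph{linear model} we mean the theory, of the kind studied in \cite{mb,lmb}, in which all $n\ge1$ are allowed and $K$ replaces $|K|$.

The two evolutions are related as follows. We have $PKP=-K$. Moreover $K$ has no kernel, since a solution of $K\psi=0$ is proportional to $n^{-1/2}$ on odd sites and vanishes on even ones. Let $\theta$ be the step function and put $\chi=\sqrt2\,\theta(K)\Psi$ and $\chi(y)=e^{iyK}\chi$. Then $\|\chi\|=1$ and $\Psi(y)=(\chi(y)+P\chi(y))/\sqrt2$. Functions of $|K|$ have the same expectation values in $\Psi$ and $\chi$, while for a bounded function $F$ of $N$,
\be \label{split}
\ev{\Psi(y)|F|\Psi(y)}=\ev{\chi(y)|F|\chi(y)}+\ev{\chi(y)|PF|\chi(y)}.
\ee
We will call the last term the \emph{interference term}.

\subsection{The mean value and dressed metrics}
\label{s2.2}

A volume $V(\phi)$ and a constant $\bar p>0$ determine a metric $-\rmd t^2+a^2\rmd\vec x^2$ and a density through
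\be \label{metric}
a^3=\f{V}{V_o},\qquad \rmd t=\f{V}{\bar p}\,\rmd\phi,\qquad \rho=\f{\bar p^2}{2V^2},
\ee
where $V_o$ is the comoving volume of the cell. Since $V\dot\phi$ is constant, $\phi$ solves the wave equation of this metric. The mean value metric has $V=\ev{\hat V}$ and $\bar p=\ev{\hat p_\phi}$, and the GEEs of \cite{ag} are
\be \label{gee}
H^2=\f{8\pi G}{3}\rho\Big(1-\f{\rho}{\rhob}\Big),\qquad \dot H=-8\pi G\rho\Big(1-\f{2\rho}{\rhob}\Big).
\ee
The EEs are the case $\rhob=\rhosup$. Because $\dot\rho=-6H\rho$, the GEEs amount to the single equation $\dot H+6H^2=8\pi G\rho$, with $\rhob$ a constant of integration. Their solutions are $V=V_{\rm B}\cosh\alpha(\phi-\phi_{\rm B})$.

The dressed scale factor and conformal time are given by \cite{akl,aag}
\be \label{dressed}
\tilde a^4=\f{\ev{\hat p_\phi^{-1/2}\,\hat a^4\,\hat p_\phi^{-1/2}}}{\ev{\hat p_\phi^{-1}}},\qquad \rmd\tilde\eta=V_o\,\ev{\hat p_\phi^{-1}}\,\tilde a^2\,\rmd\phi .
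\ee
Let $\tilde\Psi$ be the normalized physical state proportional to $\hat p_\phi^{-1/2}\Psi$. Then $\ev{\hat p_\phi}_{\tilde\Psi}=1/\ev{\hat p_\phi^{-1}}_\Psi$. Hence the dressed metric, including its lapse, is also of the form (\ref{metric}), with
\be \label{dressed2}
V=\ev{\hat V^{4/3}}_{\tilde\Psi}^{3/4},\qquad \bar p=\ev{\hat p_\phi}_{\tilde\Psi}.
\ee

\section{Generalized effective inequalities}
\label{s3}

Eq.~(\ref{dressed2}) places the two metrics in a single family, labelled by the power of the volume that is averaged. What replaces the GEEs when this power is not one? And do the equations survive the cutoff? We answer the two questions together.

Fix $1\le s\le2$ and a cutoff $L\ge2$. The bounded operator
\be
W=\f{N}{1+N/L}
\ee
approximates $N$ for $N\ll L$, and $W\ge1$ on physical states. Given a physical state, set
\be
M(y)=\ev{W^s},\qquad U=M^{1/s},\qquad \bar k=\ev{|K|},
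\ee
with expectation values taken in $\Psi(y)$. The \emph{$s$-mean metric} is (\ref{metric}) with $V=V_*U$ and $\bar p=\hbar\alpha\bar k$. From now on, the mean value metric is the $1$-mean metric of $\Psi$ and the dressed metric is the $4/3$-mean metric of $\tilde\Psi$. Errors will be measured by
\be \label{eps}
\eps(y)=\f{\ev{W^{s+1}}}{L\ev{W^s}}+\f{\ev{K^2}}{LU}+L^s\delta,\qquad \delta=\ev{e^{-3|K|}}.
\ee
The first term equals $\partial\ln U/\partial\ln L$, the sensitivity of the volume to the cutoff.

\medskip\noindent
\textbf{Main result.} \emph{There is a numerical constant $C$ with the following property. For all $1\le s\le2$, all $L\ge2$ and all physical states with $\ev{\hat p_\phi^2}<\infty$, the $s$-mean metric is twice continuously differentiable, and whenever $C\eps\le1$,}
\be \label{main}
-C\eps\;\le\;\f{\dot H+6H^2}{8\pi G\rho}-1\;\le\;(s-1)\Big(1-\f{\rho}{\rhosup}-\f{3H^2}{8\pi G\rho}\Big)+C\eps .
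\ee
\emph{In the linear model, (\ref{main}) holds at all times with $W=N$ and $\eps=0$, for every state in $D(N)$ with $\bar k=\ev K>0$.}
\medskip

To prove this, put $\nu=U'/U$ and $z=\bar k^2/U^2$. From (\ref{metric}),
\be \label{dict}
\f{\rho}{\rhosup}=z,\qquad \f{3H^2}{8\pi G\rho}=\nu^2,\qquad \f{\dot H+6H^2}{8\pi G\rho}=\f{U''}{U}.
\ee
So (\ref{main}) is equivalent to
\be \label{mainU}
-C\eps\;\le\;\f{U''}{U}-1\;\le\;(s-1)(1-z-\nu^2)+C\eps .
\ee
We will first establish two operator inequalities and then pass to physical states.

\subsection{Two operator inequalities}
\label{s3.1}

For a real function $F$ of $N$, the first two time derivatives in the linear model are $F^{(1)}=[F,iK]$ and $F^{(2)}=[F^{(1)},iK]$. We also write $F^{(0)}=F$, $F_n=F(n)$ and $\nabla^2F_n=F_{n+1}-2F_n+F_{n-1}$. The matrices $F^{(1)}$ and $F^{(2)}$ are real and symmetric, and their non-zero entries are
\begin{align}
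F^{(1)}_{n+1,n}&=\tfrac12\sqrt{n(n+1)}\,(F_{n+1}-F_n),\qquad
F^{(2)}_{n+1,n-1}=\tfrac14\,n\sqrt{n^2-1}\;\nabla^2F_n,\nonumber\\
F^{(2)}_{n,n}&=\tfrac12\,n(n+1)(F_{n+1}-F_n)-\tfrac12\,n(n-1)(F_n-F_{n-1}). \label{entries}
\end{align}
Let $f(t)=t^s$. We claim that, on finite sequences and for every real $c$,
\begin{align}
f^{(2)}-sf+2c(s-1)f^{(1)}+c^2s(s-1)f&\;\ge\;0, \label{I}\\
Q:=s^2f-f^{(2)}-s(s-1)\,KN^{s-2}K&\;\ge\;0. \label{II}
\end{align}
By continuity it is enough to treat $1<s<2$.

Inequality (\ref{I}) expresses the operator convexity of $t^s$, and we use the standard integral representation behind that property \cite{bhatia}. With $c_s=\pi^{-1}\sin\pi(s-1)>0$, one has $t^s=c_s\int_0^\infty\lambda^{s-2}\,t^2(t+\lambda)^{-1}\rmd\lambda$. The second divided differences of $f$ are therefore
\be
f[l,m,n]=c_s\int_0^\infty\f{\lambda^s\,\rmd\lambda}{(l+\lambda)(m+\lambda)(n+\lambda)}\,.
\ee
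Set $Y=X+cN$ and $R=(N+\lambda)^{-1}$. The matrix
\be \label{pos}
2\sum_m f[l,m,n]\,Y_{lm}Y_{mn}=2c_s\int_0^\infty\lambda^s\,(RYRYR)_{ln}\,\rmd\lambda
\ee
is non-negative. We now check that it is the left side of (\ref{I}). The coefficient of $c^2$ is diagonal and equals $n^2f''(n)=s(s-1)f_n$. The coefficient of $c$ is
\be
2X_{ln}\big(l\,f[l,l,n]+n\,f[l,n,n]\big)=2X_{ln}\Big(\f{lf'(l)-nf'(n)}{l-n}-f[l,n]\Big)=2(s-1)f^{(1)}_{ln},
\ee
because $tf'=sf$. In the term independent of $c$, the off-diagonal entries are those of $f^{(2)}$, since $2f[n+1,n,n-1]=\nabla^2f_n$. The diagonal entries are
\be
\tfrac12n(n+1)\big(f_{n+1}-f_n-f'(n)\big)+\tfrac12n(n-1)\big(f'(n)-f_n+f_{n-1}\big)=f^{(2)}_{n,n}-sf_n .
\ee
This proves (\ref{I}).

For (\ref{II}) we use the ground state representation familiar from Hardy inequalities (see, e.g., \cite{fsw}). The off-diagonal entries of $Q$ are
\be
Q_{n+1,n-1}=-\tfrac14\,n\sqrt{n^2-1}\,\big(\nabla^2f_n-f''(n)\big),
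\ee
and they are non-positive because $f''$ is convex. For any positive sequence $\psi$ and any finite sequence $\xi$, expanding the squares gives
\be \label{gsr}
\ev{\xi|Q|\xi}=\sum_n\f{(Q\psi)_n}{\psi_n}|\xi_n|^2+\sum_{m<n}|Q_{mn}|\,\psi_m\psi_n\Big|\f{\xi_m}{\psi_m}-\f{\xi_n}{\psi_n}\Big|^2 .
\ee
Appendix \ref{a1} shows that $\psi_n=\sqrt n$ satisfies $(Q\psi)_n\ge0$ for all $n$. This proves (\ref{II}).

Now let $0<\|\xi\|\le1$, and define
\be
m_j=\ev{\xi|f^{(j)}|\xi},\qquad k_\xi=\ev{\xi|K|\xi},\qquad \nu_\xi=\f{m_1}{s\,m_0}.
\ee
All the matrices above have at most five non-zero diagonals, with entries bounded by a constant times $n^s$. So (\ref{I}) and (\ref{II}) extend to every $\xi$ with $m_0<\infty$, and $|m_1|/m_0$ and $|m_2|/m_0$ are bounded by numerical constants. H\"older's inequality gives $|k_\xi|\le m_0^{1/s}$. Together with the Cauchy--Schwarz inequality it also gives
\be
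k_\xi^2\le\ev{\xi|KN^{s-2}K|\xi}\,\ev{\xi|N^{2-s}|\xi}\le\ev{\xi|KN^{s-2}K|\xi}\;m_0^{(2-s)/s}.
\ee
Using this in (\ref{II}), and choosing $c=-\nu_\xi$ in (\ref{I}), we obtain
\be \label{static}
0\;\le\;\f{m_2}{s\,m_0}-(s-1)\nu_\xi^2-1\;\le\;(s-1)\Big(1-\f{k_\xi^2}{m_0^{2/s}}-\nu_\xi^2\Big).
\ee

\subsection{Passage to physical states}
\label{s3.2}

In what follows, $O(\cdot)$ denotes a bound with a numerical constant, independent of $s$, $L$, $y$ and the state. Let
\be
w=\f WL=\f{N}{N+L},\qquad g=(1-w)^{s/2},\qquad F=W^s=gfg,\qquad \xi=g\,\chi(y).
\ee
We need two estimates. The first, proved in Appendix \ref{a2}, says that the interference term is controlled by $\delta$. For $1\le b\le3$ and $j=0,1,2$,
\be \label{interf}
\f{\rmd^j}{\rmd y^j}\ev{\chi(y)|Pw^b|\chi(y)}=O(\delta).
\ee
The second, proved in Appendix \ref{a3}, says that $g$ can be moved through the commutators. For $j=0,1,2$,
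\begin{align}
\f{\rmd^j}{\rmd y^j}\ev{\chi(y)|F|\chi(y)}&=m_j+O\big(\ev{\chi(y)|wF|\chi(y)}\big),\label{cut1}\\
|\bar k-k_\xi|&\le L\,\|w\chi(y)\|^2+\f{\ev{K^2}+1}{L}.\label{cut2}
\end{align}
The derivatives in (\ref{interf}) and (\ref{cut1}) exist and are continuous.

By (\ref{split}) and (\ref{interf}) with $b=s+1$, the error in (\ref{cut1}) is $O(\ev{W^{s+1}}/L+L^s\delta)$. This is $O(\eps M)$ because $M\ge1$. Using (\ref{split}) and (\ref{interf}) again, now with $b=s$, we find
\be \label{Mj}
\f{\rmd^jM}{\rmd y^j}=m_j+O(\eps M),\qquad j=0,1,2.
\ee
In the same way, $L\|w\chi(y)\|^2=\ev{W^2}/L+O(L\delta)$. Moments are log-convex in their order, so $\ev{W^2}/\ev W\le\ev{W^{s+1}}/\ev{W^s}$. Furthermore $1\le\ev W\le U$ and $1/L\le\eps$. Hence (\ref{cut2}) gives
\be \label{kbar}
\bar k=k_\xi+O(\eps U).
\ee

Suppose that $\eps$ is below a suitable numerical constant. Then $m_0=M(1+O(\eps))$. Since $m_1/m_0$, $m_2/m_0$ and $k_\xi/m_0^{1/s}$ are bounded, (\ref{Mj}) and (\ref{kbar}) imply
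\begin{gather}
\nu=\nu_\xi+O(\eps),\qquad z=\f{k_\xi^2}{m_0^{2/s}}+O(\eps),\nonumber\\
\f{U''}{U}=\f{M''}{sM}-(s-1)\nu^2=\f{m_2}{s\,m_0}-(s-1)\nu_\xi^2+O(\eps).
\end{gather}
Substitution in (\ref{static}) yields (\ref{mainU}).

In the linear model there is no interference term. If $\chi\in D(N)$, then $N\chi(y)$ is continuous in $y$ by (\ref{boost}). As $L\to\infty$, the right side of (\ref{cut1}) therefore tends to $\ev{\chi(y)|f^{(j)}|\chi(y)}$, locally uniformly in $y$. These limits are thus the derivatives of $\ev{N^s}$, and (\ref{static}) with $\xi=\chi(y)$ is (\ref{mainU}) with $\eps=0$. This completes the proof.

Thus the lower bound in (\ref{main}) comes from operator convexity, and the upper bound from the Hardy-type inequality (\ref{II}), through which the area gap enters. Both hold at every volume, with no expansion in $\hbar$. The error arises only from the cutoff and from the absolute value in the Hamiltonian.

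\section{Features of the generalized effective inequalities}
\label{s4}

We now draw four consequences. We first show that the cutoff can be chosen to make $\eps$ very small over a long time. We then integrate (\ref{main}), show that it cannot be improved, and finally specialize to the dressed metric.

\subsection{Size of the error}
\label{s4.1}

Suppose that $\ev{\hat V^2}$ is finite in $\Psi$ at the single instant $y=0$, and put $\mathcal N=\|N\Psi\|^3$. In Appendix \ref{a4} we show that, for all $y$ and $L\ge2$,
\be \label{apriori}
\eps(y)\le33\,\mathcal N\,L^{s-2}\cosh^2y+73\,L^s\delta .
\ee
If $\ev{\hat p_\phi^{-1}}$ is finite, the same bound holds for $\tilde\Psi$, with the same $\mathcal N$ and with $\delta$ evaluated in $\tilde\Psi$. The choice $L=\sqrt{\mathcal N/\delta}$ gives
\be \label{apriori2}
\eps(y)\le106\;\mathcal N^{s/2}\,\delta^{1-s/2}\cosh^2y ,
\ee
which is useful for $s<2$.

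The spread in volume enters only through a power of $\mathcal N$. On the other hand, $\delta\le e^{-3k}+{\rm Prob}(|K|<k)$ for every $k$. For orientation, some of the states in \cite{ag} are centered at $|K|\approx160$. If $\delta\le e^{-450}$ and $\|N\Psi\|\le10^4$, then (\ref{apriori2}) gives $\eps\le10^{-55}\cosh^2y$ for the dressed metric. This is below $10^{-29}$ for $|y|\le30$. Along a solution of the GEEs, the density falls by 25 orders of magnitude in that time after the bounce. Since $\eps$ bounds $\partial\ln U/\partial\ln L$, Eq.~(\ref{apriori}) also shows that the metric is then insensitive to changes of $L$ by many orders of magnitude.

\subsection{The bounce and the Friedmann equation}
\label{s4.2}

Consider an interval of time on which $C\eps\le\beps$, where $\beps<1$ is a constant. By (\ref{mainU}), $U''\ge(1-\beps)U>0$ there. So $H$ vanishes at most once, and the zero is a bounce. Moreover, with $\beta=\sqrt{1-\beps}$ we have $\nu'\ge\beta^2-\nu^2$, so ${\rm artanh}(\nu/\beta)$ increases at a rate of at least $\beta$ while $|\nu|<\beta$. A bounce therefore does occur within a time $\beta^{-1}{\rm artanh}(|\nu|/\beta)$ of any instant with $|\nu|<\beta$, provided the interval extends that far.

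Suppose that the interval contains the bounce. Let $\rhob$ be the density there, and put $x=\rho/\rhob$, $r=\rhob/\rhosup$ and $q=\nu^2$. On either side of the bounce, $q$ is a function of $x\le1$, with $q(1)=0$ and $x\,\rmd q/\rmd x=q-U''/U$. Hence
\be
1-\beps-q\;\le\;-x\f{\rmd q}{\rmd x}\;\le\;s(1-q)-(s-1)rx+\beps .
\ee
The solutions of the two limiting equations that vanish at $x=1$ are
\be
q_-=(1-\beps)(1-x),\qquad q_+=1-rx-(1-r)x^s+\f{\beps}{s}(1-x^s).
\ee
The inequalities say that $(q-q_-)/x$ is non-increasing in $x$ and that $(q-q_+)/x^s$ is non-decreasing. Thus $q_-\le q\le q_+$, and we arrive at the generalized Friedmann inequality
\be \label{fried}
-\beps\;\le\;\f{3H^2}{8\pi G\rho}-\Big(1-\f{\rho}{\rhob}\Big)\;\le\;\Big(1-\f{\rhob}{\rhosup}\Big)\Big[\f{\rho}{\rhob}-\Big(\f{\rho}{\rhob}\Big)^{s}\Big]+\beps .
\ee

Both earlier descriptions are contained in (\ref{fried}), with accuracy $\beps$. For $s=1$ it is the generalized Friedmann equation (\ref{gee}), now established for positive frequency states in terms of finite quantities. For $\rhob=\rhosup$ it is the standard effective Friedmann equation, for every $s$.

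We can integrate once more. Measure $y$ from the bounce. Eq.~(\ref{mainU}) gives $U''\ge(1-\beps)U$ and $(U^s)''\le s(s+\beps)U^s$. Comparison with the corresponding linear equations yields
\be \label{shape0}
\cosh\big(\sqrt{1-\beps}\,y\big)\;\le\;\f{V}{V_{\rm B}}\;\le\;\Big[\cosh\big(\sqrt{s(s+\beps)}\,y\big)\Big]^{1/s}.
\ee
Since $\cosh sy\le2^{s-1}\cosh^sy$, it follows that
\be \label{shape}
e^{-\beps|y|}\;\le\;\f{V}{V_{\rm B}\cosh y}\;\le\;2^{1-1/s}\,e^{\beps|y|}.
\ee

\subsection{Optimality}
\label{s4.3}

Let $1<s\le2$. We will show that \emph{every triple $(\rho,H,\dot H)$ with $\rho>0$ that satisfies (\ref{intro}) is a limit of triples realized by physical states with $\eps\to0$.}

Take finitely many distinct pairs $(\kappa_i,y_i)$ with $\kappa_i>0$, and probabilities $\mu_i$. In Appendix \ref{a5} we superpose sharply peaked states to obtain physical states and cutoffs, labelled by $m\to\infty$, for which $\eps\to0$ and
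\be \label{limit}
\f{M(y)}{m^s}\to\sum_i\mu_i\,\kappa_i^s\cosh^s(y-y_i),\qquad \f{\bar k}{m}\to\sum_i\mu_i\kappa_i ,
\ee
locally uniformly in $y$. Since $M''/M$ is bounded by (\ref{Mj}), first derivatives converge as well. The mean value theorem, applied to second differences, shows that second derivatives converge along suitable instants tending to $y=0$. It therefore suffices to examine the limit (\ref{limit}) at $y=0$.

Regard $\tau_i=-\tanh y_i$ and $v_i=\kappa_i\cosh y_i$ as random variables, with mean denoted by ${\rm E}$. Choose them to be independent, with $\tau_i=\pm\tau$ and $0\le\tau<1$. Differentiation gives
\be
\nu={\rm E}\,\tau_i,\qquad \f{U''}{U}-1=(s-1)(\tau^2-\nu^2),\qquad z=(1-\tau^2)\,\f{({\rm E}\,v_i)^2}{({\rm E}\,v_i^s)^{2/s}}\,.
\ee
The mean $\nu$ can be any number in $[-\tau,\tau]$. Because $s>1$, the last ratio can be any number in $(0,1]$. So for given $\nu$ and $z>0$, every $\tau^2$ between $\nu^2$ and $1-z$ is possible. This fills the whole range allowed by (\ref{intro}). In particular, for $s>1$ the GEEs do fail for some states, and no equation can give $\dot H$ as a function of $\rho$ and $H$ for all states.

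The constants in (\ref{shape}) are also optimal. A single term in (\ref{limit}) gives $V=V_{\rm B}\cosh y$. Two terms with equal $\mu_i$, equal $\kappa_i$ and $y_i=\pm y_*$ give $(V/V_{\rm B})^s\to\cosh sy$ as $y_*\to\infty$. The ratio $(\cosh sy)^{1/s}/\cosh y$ tends to $2^{1-1/s}$ at late times.

\subsection{Consequences for the dressed metric}
\label{s4.4}

We now set $s=4/3$ and use the state $\tilde\Psi$. To keep the formulas short, we omit corrections of order $\beps$ and the factors $e^{\pm\beps|y|}$. The optimality just shown applies here too, since each state $\Phi$ used above is $\tilde\Psi$ for $\Psi\propto\hat p_\phi^{1/2}\Phi$.

First, the dressed metric cannot bounce twice, even if the state is a superposition of universes that bounce at very different times. The square bracket in (\ref{fried}) never exceeds $27/256$, and (\ref{shape}) becomes
\be \label{twelfth}
1\;\le\;\f{\tilde a(\phi)}{\tilde a_{\rm B}\cosh^{1/3}\alpha(\phi-\phi_{\rm B})}\;\le\;2^{1/12}\approx1.06 .
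\ee
The denominator is the solution of the GEEs that has the same bounce as the dressed metric. In general it differs from the mean value metric of $\Psi$. The discrepancy between the dressed and mean value metrics was found in \cite{ag} to grow with the dispersion. Eq.~(\ref{twelfth}) shows that, apart from at most $6\%$ in the scale factor, this discrepancy can always be absorbed in the parameters of the bounce.

Second, fluctuations cannot enlarge the range of the curvature. Eq.~(\ref{mainU}) implies $z+\nu^2\le1$. The scalar curvature is $\mathcal R=6\dot H+12H^2=16\pi G\rhosup\,z\,(3U''/U-4\nu^2)$, so
\be \label{R}
z(4z-1)\;\le\;\f{\mathcal R}{16\pi G\rhosup}\;\le\;z(4-z).
\ee
Therefore
\be
\rho\le\rhosup,\qquad H^2\le\f{2\pi G}{3}\rhosup,\qquad -\pi G\rhosup\le\mathcal R\le48\pi G\rhosup .
\ee
These are exactly the extreme values on a solution of the standard EEs. This extends to general states the numerical observation \cite{aag} that spreading the state does not raise the curvature at the bounce.

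Third, tensor modes feel the geometry through the potential $\tilde a^2\mathcal R/6$. At the bounce it is at least $8\pi G\rhob\tilde a_{\rm B}^2$, because $U''\ge U$. By (\ref{R}) it is everywhere at most $\tfrac43\cdot8\pi G\rho\,\tilde a^2$, and $\rho\,\tilde a^2$ is largest at the bounce. The wave number that characterizes the bounce thus obeys
\be
1\;\le\;\f{\big(\max\tilde a^2\mathcal R/6\big)^{1/2}}{\tilde a_{\rm B}\sqrt{8\pi G\rhob}}\;\le\;\f{2}{\sqrt3}\,.
\ee

\section{Discussion}
\label{s5}

The GEEs rest on a special fact: the volume is a generator of the Lie algebra that contains the Hamiltonian. The quantity seen by perturbations is not a generator, and section \ref{s4.3} shows that it does not obey the GEEs in general. It does obey the inequality (\ref{main}). This inequality contains the EEs and the GEEs as limiting cases, and it determines exactly which values of $\rho$, $H$ and $\dot H$ are possible in the limit of vanishing error. Its derivation also gives the GEEs themselves a precise meaning for positive frequency states, together with an estimate of how long they remain accurate.

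The results have definite limits. Like those of \cite{ag}, they concern the soluble model with a massless field. They bear on inflationary models only while the potential is negligible, as it is taken to be near the bounce in \cite{aag}. We have not evaluated the constant $C$. The estimate for positive frequency states says nothing if the state has appreciable weight at $p_\phi\lesssim\hbar\alpha$, and it does not extend to infinite times. Finally, our bounds are on the geometry. They support the finding of \cite{aag} that widely spread states can be mimicked by sharply peaked ones with different parameters, but we have not turned them into a bound on the power spectrum.

\appendix
\section{Details of the estimates}

This appendix supplies the five steps that were deferred in the main text.

\subsection{Positivity of $Q\psi$}
\label{a1}

Let $\psi_n=\sqrt n$ and write $(Q\psi)_n/\psi_n=s^2n^s-T_n$. From (\ref{entries}),
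\begin{align}
T_n={}&\tfrac14\big[(n+1)(n+2)f_{n+2}+(n-1)(n-2)f_{n-2}\big]-\big[(n+1)f_{n+1}-(n-1)f_{n-1}\big]\nonumber\\
&+\big(1-\tfrac12n^2\big)f_n-\tfrac12\big[(n+1)f''(n+1)-(n-1)f''(n-1)\big],
\end{align}
where terms with a vanishing coefficient are absent. The last bracket comes from $Kf''K$. We must show that $T_n\le s^2n^s$.

For $n\ge2$, use $(n\pm1)(n\pm2)f_{n\pm2}=(n\pm2)^{s+2}\mp(n\pm2)^{s+1}$ and expand in $1/n$. The binomial series converge absolutely, even at $n=2$, because the exponents are positive. We use
\be
\binom{s+2}{2j+2}=\f{s+2}{2j+2}\binom{s+1}{2j+1},\qquad \binom{s-1}{2j-1}=\f{2j(2j+1)}{s(s+1)}\binom{s+1}{2j+1}
\ee
to collect terms, and obtain
\be
T_n-s^2n^s=\sum_{j\ge1}\binom{s+1}{2j+1}b_j\,n^{s-2j},\qquad b_j=4^j\,\f{s+1-j}{j+1}-2-2j(2j+1)\f{s-1}{s+1}.
\ee
For $1<s<2$ each binomial coefficient has $2j-2$ negative factors and is therefore positive. Moreover,
\be
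b_1=\f{2(s-1)(s-2)}{s+1}<0,\qquad b_2=(s-1)\Big(\f{16}{3}-\f{20}{s+1}\Big)-2<0,
\ee
and for $j\ge3$ all three terms of $b_j$ are negative. So $T_n\le s^2n^s$ for $n\ge2$.

For $n=1$,
\be
T_1-s^2=\tfrac32f(3)-2f(2)+\tfrac12f(1)-f''(2)-f'(1)-f''(1).
\ee
The right side vanishes if $f$ is replaced by a quadratic polynomial. By Taylor's formula it equals $\int_1^3J(t)f'''(t)\,\rmd t$, where
\be
J(t)=1-(t-1)-\tfrac14(t-1)^2\quad(1<t<2),\qquad J(t)=\tfrac34(3-t)^2\quad(2<t<3).
\ee
The primitive $I(t)=\int_1^tJ$ equals $(t-1)-(t-1)^2/2-(t-1)^3/12\ge0$ on $[1,2]$ and increases on $[2,3]$. Since $f'''\le0\le f''''$, integration by parts gives $T_1-s^2=I(3)f'''(3)-\int_1^3If''''\,\rmd t\le0$.

\subsection{The interference term}
\label{a2}

We continue (\ref{boost}) to imaginary time, as one continues boosts in the Bisognano--Wichmann theorem \cite{bw}. For $|{\rm Im}\,\zeta|<\pi/2$, the form $e^\zeta A+e^{-\zeta}B$ on $D(N^{1/2})$ has a positive real part comparable to $N$. Its imaginary part is bounded by $|\tan({\rm Im}\,\zeta)|$ times the real part. It is thus closed and sectorial. Closed sectorial forms with a fixed domain that depend holomorphically on $\zeta$ define m-sectorial operators $N(\zeta)$ with holomorphic resolvents (\cite{kato}, Theorem VII.4.2). Hence $S(\zeta)=L(L+N(\zeta))^{-1}$ is holomorphic, and $\|S(\zeta)\|\le1$ because $N(\zeta)$ is accretive.

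For $1\le b\le3$ one has $\sum_j|\binom bj|\le8$. The binomial series therefore defines a holomorphic operator $(1-S(\zeta))^b$ of norm at most $8$. For real $\zeta$ it equals $e^{-i\zeta K}w^be^{i\zeta K}$. If $\eta_1$ and $\eta_2$ have compact spectral support with respect to $K$, the identity theorem gives
\be
\ev{e^{i\bar\zeta K}\eta_1|w^b|e^{i\zeta K}\eta_2}=\ev{\eta_1|(1-S(\zeta))^b|\eta_2}
\ee
throughout the strip. Take $\zeta=-i\vartheta$, $\eta_1=Pe^{-\vartheta K}\chi_1$ and $\eta_2=e^{-\vartheta K}\chi_2$, where $\chi_1,\chi_2$ have compact spectral support. Since $PKP=-K$, the left side is $\ev{\chi_1|Pw^b|\chi_2}$. Letting $\vartheta\to\pi/2$, we find
\be
|\ev{\chi_1|Pw^b|\chi_2}|\le8\,\|e^{-\pi K/2}\chi_1\|\,\|e^{-\pi K/2}\chi_2\|.
\ee
By continuity, on the subspace $K>0$ this form is $e^{-\pi K/2}\,\mathcal T\,e^{-\pi K/2}$ with $\|\mathcal T\|\le8$. Thus
\be
\ev{\chi(y)|Pw^b|\chi(y)}=\ev{e^{(iy-\pi/2)K}\chi|\mathcal T|e^{(iy-\pi/2)K}\chi}.
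\ee
This is smooth in $y$. Since $k^je^{-\pi k/2}=O(e^{-3k/2})$ for $k>0$ and $j\le2$, Eq.~(\ref{interf}) follows.

\subsection{The cutoff}
\label{a3}

Regard $f$, $w$, $F$ and $\gamma=g^2=(1+t/L)^{-s}$ as functions of a real variable $t\ge1$. Each changes by a bounded factor when $t$ changes by at most $2$. Since $1/(t+L)=w/t$, we have $|\gamma'|\le2\gamma w/t$ and $|\gamma''|\le6\gamma w/t^2$. Hence
\be
F'=\gamma f'+O(wF/t),\qquad F''=\gamma f''+O(wF/t^2),
\ee
and $\gamma(t)=g_mg_n(1+O(w_n))$ when $t$ and $m$ are within a distance $2$ of $n$.

For $n\ge2$, the diagonal entry in (\ref{entries}) is $\tfrac12n^2\nabla^2F_n+\tfrac12n(F_{n+1}-F_{n-1})$, and for $n=1$ it is $F_2-F_1$. So every entry is a sum of local averages of $F'$, with coefficients $O(n)$, and of $F''$, with coefficients $O(n^2)$. The same is true with $f$ in place of $F$. Consequently
\be
f^{(j)}_{mn}=O(f_n),\qquad F^{(j)}_{mn}-g_mf^{(j)}_{mn}g_n=O(w_nF_n).
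\ee
In particular $F^{(1)}$ and $F^{(2)}$ are bounded. As finite sequences form a core for $K$, the function $\ev{\chi(y)|F|\chi(y)}$ is twice continuously differentiable, with derivatives $\ev{\chi(y)|F^{(j)}|\chi(y)}$. Applying $2|\chi_m\chi_n|\le|\chi_m|^2+|\chi_n|^2$ on each of the five diagonals gives (\ref{cut1}). This argument does not use the spectral support of $\chi$, so it also covers the linear model.

For (\ref{cut2}), a comparison of matrix entries shows that
\be
K-gKg=\tfrac12\big[(1-\gamma)K+K(1-\gamma)\big]+\tfrac12[g,[g,K]].
\ee
The matrices $gKg$ and $[g,[g,K]]$ are bounded, so the identity extends to $D(K)$ in the sense of forms. Since $0\le1-\gamma\le2w$, the first term contributes at most $2\|w\chi(y)\|\,\|K\chi\|\le L\|w\chi(y)\|^2+\ev{K^2}/L$. The second has the entries $\tfrac12K_{n+1,n}(g_{n+1}-g_n)^2$, of modulus at most $n/[2(n+L)^2]$. Its norm is therefore less than $1/L$.

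\subsection{The error in terms of the initial data}
\label{a4}

We treat $\Psi$ and $\tilde\Psi$ together by writing $\Phi=Z|K|^{-\sigma}\Psi$, with $\sigma=0$ or $1/2$ and $Z$ a normalization. For $\sigma=1/2$, Jensen's inequality gives $Z^2\le\ev{|K|}_\Psi$. Since $\|K\Psi\|\le\|N\Psi\|$ and $\|N\Psi\|\ge2$, in both cases $Z^2\le\|N\Psi\|$ and $\ev{K^2}_\Phi\le\mathcal N$.

The idea is to approximate $\chi=\sqrt2\,\theta(K)\Phi$ by $\chi_0=\sqrt2\,Z\,h(K)\Psi$, where
\be
h(k)=\f{1}{1+e^{-\pi k/2}}\Big(\f{\tanh(\pi k/4)}{k}\Big)^{\sigma}.
\ee
For real $k$, the bound $1-\tanh(\pi|k|/4)\le2e^{-\pi|k|/2}$ gives $\big|h(k)-\theta(k)|k|^{-\sigma}\big|\le3|k|^{-\sigma}e^{-\pi|k|/2}$. Hence $\|\chi-\chi_0\|^2\le18\,\delta$, with $\delta$ evaluated in $\Phi$.

The function $h$ is bounded and holomorphic for $|{\rm Im}\,k|<3/2$. On the lines ${\rm Im}\,k=\pm1$ we have $|h|\le1$, because there $e^{-\pi k/2}$ is imaginary, $|\tanh(\pi k/4)|=1$ and $|k|\ge1$. For any function $u$ that is bounded and holomorphic in this strip, $u(K)\Psi$ lies in $D(N)$ and
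\be
N\,u(K)\Psi=u(K-i)A\Psi+u(K+i)B\Psi .
\ee
Indeed, for $u=e^{iyk}$ this is (\ref{boost}). It extends by superposition to $u(k)e^{-\lambda k^2}$, whose Fourier transform decays at least like $e^{-5|y|/4}$. One then lets $\lambda\to0$ and uses the fact that $N$ is closed. Taking $u=e^{iyk}h$, and noting that $\|A\Psi\|,\|B\Psi\|\le\|N\Psi\|$, we get
\be
\|Ne^{iyK}\chi_0\|^2\le8\,\mathcal N\cosh^2y .
\ee
Finally, $\Phi(y)$ is $\sqrt2$ times the restriction of $\chi(y)$ to even sites, and $W^{s+1}$ is bounded both by $L^{s-1}N^2$ and by $L^{s+1}$. Therefore
\be
\f{\ev{W^{s+1}}_{\Phi(y)}}{L}\le4L^{s-2}\|Ne^{iyK}\chi_0\|^2+4L^s\|\chi-\chi_0\|^2\le32\,\mathcal NL^{s-2}\cosh^2y+72\,L^s\delta .
\ee
Since $M\ge1$ and $\ev{K^2}_\Phi/L\le\mathcal NL^{s-2}$, this proves (\ref{apriori}).

\subsection{Superpositions of sharply peaked states}
\label{a5}

Here constants may depend on everything except $m$, and $y$ ranges over a bounded interval. Fix a smooth, compactly supported function $\varphi\neq0$. For large $m$, let $\omega_m$ be the unit vector with components proportional to $(-i)^n\varphi_n$, where $\varphi_n=\varphi\big((n-m)/\sqrt m\big)$. The operators $K$ and $X$ replace $\varphi_n$ by
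\be
\tfrac12\big[\sqrt{n(n-1)}\,\varphi_{n-1}+\sqrt{n(n+1)}\,\varphi_{n+1}\big]\quad{\rm and}\quad \tfrac i2\big[\sqrt{n(n-1)}\,\varphi_{n-1}-\sqrt{n(n+1)}\,\varphi_{n+1}\big],
\ee
respectively. Hence each of $(N-m)/\sqrt m$, $(K-m)/\sqrt m$ and $X/\sqrt m$ produces a vector of the same form, with a profile whose support and derivatives are bounded uniformly in $m$. Iteration gives $\|(K-m)^j\omega_m\|=O(m^{j/2})$ for every $j$. So the part of $\omega_m$ with $K<m/2$ is smaller than any power of $1/m$, even in the graph norm of $K$.

Now set
\be
\omega=\sum_i\sqrt{\mu_i}\,e^{-iy_iK}\omega_{\kappa_im},\qquad \Psi\propto\omega+P\omega,\qquad L=m^2 .
\ee
Then $\chi-\omega/\|\omega\|$ and $\delta$ are smaller than any power of $1/m$. By (\ref{split}) and (\ref{interf}), we may therefore compute $\ev{W^s}$ and $\ev{W^{s+1}}$ in $e^{iyK}\omega/\|\omega\|$.

By (\ref{boost}), the $i$-th term of $e^{iyK}\omega$ is an eigenvector of $K/m$ and of $N/m$ up to errors $O(m^{-1/2})$. The eigenvalues are $\kappa_i$ and $\lambda_i=\kappa_i\cosh(y-y_i)$. The functions $\lambda_i(y)$ are distinct, so the terms become orthogonal as $m\to\infty$. Next,
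\be
\big|(W/m)^{s/2}-\lambda_i^{s/2}\big|\le\lambda_i^{s/2-1}\big|W/m-\lambda_i\big|\le\lambda_i^{s/2-1}\big(|N/m-\lambda_i|+\lambda_i^2/m\big).
\ee
Thus in the limit $(W/m)^{s/2}$ acts on the $i$-th term as $\lambda_i^{s/2}$, which gives (\ref{limit}). Since $w\le\min(1,N/m^2)$, the operator $w^{1/2}(W/m)^{s/2}$ annihilates each term in the limit. So the first term of (\ref{eps}) tends to zero. The second is $O(1/m)$, and the third is smaller than any power of $1/m$. Hence $\eps\to0$.

\begin{thebibliography}{99}

\bibitem{aps} A.~Ashtekar, T.~Paw{\l}owski and P.~Singh, Quantum nature of the big bang: Improved dynamics, Phys. Rev. D \textbf{74}, 084003 (2006).

\bibitem{acs} A.~Ashtekar, A.~Corichi and P.~Singh, Robustness of key features of loop quantum cosmology, Phys. Rev. D \textbf{77}, 024046 (2008).

\bibitem{aeo} A.~Ashtekar, B.~Elizaga Navascu\'es and J.~Olmedo, Loop quantum cosmology: A review of the current status, arXiv:2612.10143.

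\bibitem{vt} V.~Taveras, Corrections to the Friedmann equations from loop quantum gravity for a universe with a free scalar field, Phys. Rev. D \textbf{78}, 064072 (2008).

\bibitem{dgms} P.~Diener, B.~Gupt, M.~Megevand and P.~Singh, Numerical evolution of squeezed and non-Gaussian states in loop quantum cosmology, arXiv:1406.1486.

\bibitem{ag} A.~Ashtekar and B.~Gupt, Generalized effective description of loop quantum cosmology, Phys. Rev. D \textbf{92}, 084060 (2015), arXiv:1509.08899.

\bibitem{mb} M.~Bojowald, Large scale effective theory for cosmological bounces, Phys. Rev. D \textbf{75}, 081301 (2007); Quantum nature of cosmological bounces, arXiv:0801.4001.

\bibitem{akl} A.~Ashtekar, W.~Kami\'nski and J.~Lewandowski, Quantum field theory on a cosmological, quantum space-time, Phys. Rev. D \textbf{79}, 064030 (2009).

\bibitem{aag} I.~Agullo, A.~Ashtekar and B.~Gupt, Phenomenology with fluctuating quantum geometries in loop quantum cosmology, Class. Quantum Grav. \textbf{34}, 074003 (2017), arXiv:1611.09810.

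\bibitem{kp} W.~Kami\'nski and T.~Paw{\l}owski, Cosmic recall and the scattering picture of loop quantum cosmology, Phys. Rev. D \textbf{81}, 084027 (2010).

\bibitem{wk} W.~Kami\'nski, The volume operator in loop quantum cosmology, arXiv:1906.07554.

\bibitem{mv} M.~Varadarajan, On the resolution of the big bang singularity in isotropic loop quantum cosmology, Class. Quantum Grav. \textbf{26}, 085006 (2009); M.~Mart\'in-Benito and R.~B.~Neves, Solvable loop quantum cosmology: Domain of the volume observable and semiclassical states, Phys. Rev. D \textbf{99}, 043525 (2019).

\bibitem{kkl} W.~Kami\'nski, M.~Kolanowski and J.~Lewandowski, Dressed metric predictions revisited, Class. Quantum Grav. \textbf{37}, 095001 (2020), arXiv:1912.02556.

\bibitem{ben} B.~Elizaga Navascu\'es, On the evolution of the volume in loop quantum cosmology, arXiv:2311.18066.

\bibitem{barg} V.~Bargmann, Irreducible unitary representations of the Lorentz group, Ann. Math. \textbf{48}, 568 (1947).

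\bibitem{lmb} E.~R.~Livine and M.~Mart\'in-Benito, Group theoretical quantization of isotropic loop cosmology, Phys. Rev. D \textbf{85}, 124052 (2012).

\bibitem{bhatia} R.~Bhatia, \emph{Matrix Analysis} (Springer, New York, 1997), Chapter V.

\bibitem{fsw} R.~L.~Frank, B.~Simon and T.~Weidl, Eigenvalue bounds for perturbations of Schr\"odinger operators and Jacobi matrices with regular ground states, Commun. Math. Phys. \textbf{282}, 199 (2008).

\bibitem{bw} J.~J.~Bisognano and E.~H.~Wichmann, On the duality condition for a Hermitian scalar field, J. Math. Phys. \textbf{16}, 985 (1975).

\bibitem{kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976).

\end{thebibliography}
\end{document}
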